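\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\dual{{\vee}}
\def\ee{{\rm e}}
\def\MSV{{\rm MSV}}
\def\Fock{{\rm Fock}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[On the Borisov--Kaufmann theorem]
{A short proof of the Borisov--Kaufmann theorem for (0,2) quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borisov and Kaufmann that expresses
the cohomology of a twisted chiral de Rham sheaf on a smooth quintic
threefold through a lattice vertex algebra. We show that the (0,2)
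differential is locally conjugate to the (2,2) one, which reduces the local
problem to a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to show that the main theorem of \cite{BK} on (0,2) models needs
only one more ingredient than its (2,2) prototype, and that this ingredient
is Gaussian elimination.

\smallskip
We begin with the history of the statement. Malikov, Schechtman and Vaintrob
\cite{MSV} attached to every smooth variety $Y$ a sheaf of vertex algebras
$\MSV(Y)$, the chiral de Rham complex. Borisov \cite{B} computed its
cohomology for Calabi--Yau hypersurfaces in smooth toric varieties. For a
quintic $X\subset\PP^4$, the answer is the cohomology of a degenerate lattice
vertex algebra $\Fock^\Sigma_{M\oplus K^\dual}$ with respect to a differential
built from the partial derivatives of the equation of $X$.

\smallskip
In the (0,2) models of Witten \cite{W} these derivatives are replaced by five
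quartic forms $R^0,\ldots,R^4$. With $F^i=x_iR^i$, they define
$$
X=\Big\{\sum_iF^i=0\Big\},\qquad
E=\ker\Big((R^i)\colon T\PP^4\vert_X\to\cO_X(5)\Big).
$$
We keep the standing assumptions of \cite[Section 4]{BK}: the quintic $X$ is
smooth, and $E$ is a subbundle of corank one, that is, the $R^i$ have no
common zero. Borisov and Kaufmann introduced a differential $D_{(F^\cdot),g}$
which depends on the $F^i$ and on six numbers $g_n$, and proved the following.

\medskip\noindent
{\bf Theorem \ref{main}.}
{\it There is a twisted chiral de Rham sheaf $\cH$ of $(X,E)$ such that, for
any nonzero $g_n$, the $D_{(F^\cdot),g}$-cohomology of
$\Fock^\Sigma_{M\oplus K^\dual}$ and $H^*(X,\cH)$ are isomorphic as graded
vertex algebras.}
\medskip

The sheaf $\cH$ is the cohomology of the chiral de Rham complex of the
canonical bundle of $\PP^4$ with respect to the residue of the one-form
$\alpha=\sum R^idx_i$. The difficulty is to determine its local structure.
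In \cite{BK} this is done by computing three graded pieces of low weight,
exhibiting corrected free fields, checking their operator products by Wick's
theorem, comparing their Virasoro and $U(1)$ fields with the ambient ones up
to explicit coboundaries, and proving by induction that they generate.

\smallskip
We need none of these steps. Locally $\alpha=t\theta+P\,dt$, where $t$ is the
fiber coordinate and $P$ is the equation of $X$. Elementary matrices take
$\theta$ to $dP$, and an elementary matrix acts on the chiral de Rham complex
as the exponential of a locally nilpotent derivation. So a local automorphism
takes $\alpha$ to $d(tP)$, whose residue is a Koszul differential.

\smallskip
This observation, Lemma \ref{gauge}, is our contribution. That fermion
bilinears generate changes of frame is well known; see \cite[Section 5.5]{T}
and compare \cite[\S\S3--4]{GMS}. The sheaf $\cH$ comes from \cite{BK}. As in
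that paper, the surrounding argument follows \cite{B}: Lemmas \ref{toric} and
\ref{koszul} and the \v Cech resolution of the lattice algebra are due to
Borisov. We prove them here, so that only foundational facts about the chiral
de Rham complex are quoted. Our proof of Lemma \ref{toric} uses the $\xi\eta$
homotopy familiar from the bosonization of \cite{FMS}, and a commutation
relation that appears in \cite[2.3]{MS}.

\smallskip
Section \ref{overview} fixes the notation. Section \ref{charts} treats the
lattice algebra on one toric chart, and Section \ref{local} identifies $\cH$.
The theorem is proved in Section \ref{global}, and Section \ref{last} comments
on the scope of the method.

\section{Overview of the vertex algebras attached to the quintic}
\label{overview}
We use the Zariski topology. Vertex algebras are superalgebras, and
$u_{(0)}={\rm Res}_{z=0}u(z)$. Recall that $u_{(0)}$ is a derivation:
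$[u_{(0)},v(z)]=(u_{(0)}v)(z)$.

\smallskip
The following description of $\MSV(Y)$ is from \cite{MSV}; see also
\cite[Section 4]{B}. Let $V\subseteq Y$ be an affine open set with coordinates
$y_i$, meaning that the $dy_i$ are a basis of $\Omega^1_V$. The sections of
$\MSV(Y)$ over $V$ are
\begin{equation}\label{free}
\cO(V)\otimes
\CC\big[\,b^i[-k],\ a_i[-k],\ \phi^i[1-k],\ \psi_i[-k]\ :\ k\geq1\,\big],
\end{equation}
with $b,a$ even and $\phi,\psi$ odd. The variables are modes of fields
$b^i(z)=\sum b^i[k]z^{-k}$, $\phi^i(z)=\sum\phi^i[k]z^{-k}$,
$a_i(z)=\sum a_i[k]z^{-k-1}$, $\psi_i(z)=\sum\psi_i[k]z^{-k-1}$, whose
nonzero supercommutators are
$$
\big[a_i[k],b^i[-k]\big]=\big[\psi_i[k],\phi^i[-k]\big]=1 .
$$
Here $b^i[0]=y_i$, $a_i[0]=\partial/\partial y_i$, and the remaining modes
are, up to sign, the partial derivatives in the variables of \eqref{free}.
The field of $f\in\cO(V)$ is the Taylor expansion of $f(b(z))$ about $b[0]$.

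\smallskip
The sheaf is graded by conformal weight, where a mode with index $[k]$ has
weight $-k$, and by fermion number, where $\phi$ counts as $1$ and $\psi$ as
$-1$. The weight zero part is the algebra of differential forms, with
$\phi^i=dy_i$. The $\psi_i$ transform as $\partial/\partial y_i$. The
derivation $Q=(\sum a_i\phi^i)_{(0)}$, for which $Qb^i=\phi^i$ and
$Q\psi_i=a_i$, is independent of the coordinates. All this holds in analytic
coordinates as well. Finally, $\MSV(Y)$ has no higher cohomology on affine open
sets, since each weight has a finite filtration with quasi-coherent quotients
\cite[Proposition 2.9]{B}.

\begin{definition}\label{twisted}
A \emph{twisted chiral de Rham sheaf} of $(X,E)$ is a sheaf of vertex algebras
on $X$, graded by conformal weight and fermion number, whose weight zero part
is identified with $\Lambda^*E^\dual$, and which is locally isomorphic to
\eqref{free} by graded isomorphisms that are the identity on $\cO_X$.
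\end{definition}

In such a sheaf the $\phi^i$ form a frame of $E^\dual$ and the $\psi_i$ form
the dual frame of $E$. It is a sheaf of chiral differential operators on
$\Lambda^*E^\dual$ in the sense of \cite{GMS}, which is the notion used in
\cite{BK}.

\smallskip
We turn to the lattice side. Let $v_0,\ldots,v_4$ be the standard basis of
$\ZZ^5$. Put $\deg^\dual=\frac15\sum v_i$ and $N=\ZZ^5+\ZZ\deg^\dual$. Let $M$
be the dual lattice, let $m_i\in M_\QQ$ be the basis dual to the $v_i$, and put
$\deg=\sum m_i$. The algebra $\Fock_{0\oplus0}$ is generated by free fields
which are linear in $m\in M$ and $n\in N$, with singular operator products
$$
m^{bos}(z)n^{bos}(w)\sim\frac{m\cdot n}{(z-w)^2},\qquad
m^{ferm}(z)n^{ferm}(w)\sim\frac{m\cdot n}{z-w}.
$$
The lattice vertex algebra is
$\Fock_{M\oplus N}=\bigoplus_{m,n}\Fock_{0\oplus0}\,\ee^{m+n}$. The field of
the even vector $\ee^{m+n}$ is the vertex operator
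$\ee^{\int m^{bos}(z)+n^{bos}(z)}$, with the cocycle for which
$\ee^{m+n}(z)\,\ee^{m'+n'}(w)$ has the leading term
$$
(-1)^{m\cdot n'}(z-w)^{m\cdot n'+m'\cdot n}\,\ee^{m+m'+n+n'}(w).
$$
The \emph{degree} of the summand $\Fock_{0\oplus0}\,\ee^{m+n}$ is
$m\cdot\deg^\dual+\deg\cdot\,n$. For $\sigma\subseteq N$ we write
$\Fock_{M\oplus\sigma}$ for the sum of the summands with $n\in\sigma$.

\smallskip
Let $K^\dual\subset N$ consist of the points with nonnegative coordinates. It
is the union of five cones $\sigma_j$, where $\sigma_j$ is generated by the
basis $\{\deg^\dual\}\cup\{v_i:i\neq j\}$ of $N$. These cones and their faces
form a fan $\Sigma$. The algebra $\Fock^\Sigma_{M\oplus K^\dual}$ is obtained
from $\Fock_{M\oplus K^\dual}$ by declaring all products of two summands to be
zero unless their $n$ and $n'$ lie in a common cone. Write
$F^i=\sum_mF^i_mx^m$ and $\Delta^\dual=\{v_0,\ldots,v_4,\deg^\dual\}$. The
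operator of \cite{BK} is $D=D_{(F^\cdot),g}=D_F+D_g$, where
$$
D_F=\Big(\sum_{i,m}F^i_m\,m_i^{ferm}\ee^{m}\Big)_{(0)},\qquad
D_g=\Big(\sum_{n\in\Delta^\dual}g_n\,n^{ferm}\ee^{n}\Big)_{(0)} .
$$
It has degree one. We always assume that all $g_n$ are nonzero.

\smallskip
The toric variety of $\Sigma$ is the canonical bundle $\pi\colon W\to\PP^4$.
The chart of $\sigma_j$ is the preimage of $U_j=\{x_j\neq0\}$, and its
coordinates are $t=x_j^5$ and the $x_i/x_j$. In this chart the one-form
$\alpha=\sum F^i\,dx_i/x_i$ is
\begin{equation}\label{alpha}
\alpha=t\theta+P\,dt,\qquad
\theta=\sum_i\frac{R^i}{x_j^4}\,d\Big(\frac{x_i}{x_j}\Big),\qquad
P=\frac1{5x_j^5}\sum_iF^i .
\end{equation}
So $\alpha$ is regular on $W$. On $U_j$ we have $X=\{P=0\}$ and
$E=\ker\theta\subset T\PP^4\vert_X$. Our assumptions say that neither $dP$ nor
$\theta$ vanishes at any point of $X\cap U_j$.

\smallskip
Put $\cA=\pi_*\MSV(W)$. Scaling the fibers gives $\cA$ a third grading, also
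called the \emph{degree}. The modes of $t$ and $dt$ have degree $1$, the modes
of their conjugate fields have degree $-1$, and everything attached to the base
has degree $0$. The modes of $\alpha$ anticommute, so $\alpha_{(0)}$ is a
differential on $\cA$. It raises the degree and the fermion number by one and
lowers the conformal weight by one.

\section{The lattice vertex algebra on a toric chart}\label{charts}
Let $\mu_i$ and $\nu_i$ be dual bases of $M$ and $N$, so that $y_i=x^{\mu_i}$
are coordinates on the open torus $T\subset W$. In the analytic coordinates
$\log y_i$ the fields $\partial_zb^i,a_i,\phi^i,\psi_i$ have the operator
products of $\mu_i^{bos},\nu_i^{bos},\mu_i^{ferm},\nu_i^{ferm}$, and the field
of the function $x^m$ is $\ee^{\int m^{bos}(z)}$. The generators in the
coordinates $y_i$ are then
\begin{equation}\label{log}
b^i=\ee^{\mu_i},\qquad\psi_i=\ee^{-\mu_i}\nu_i^{ferm},\qquad
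\phi^i=Qb^i,\qquad a_i=Q\psi_i,
\end{equation}
with $Q=(\sum\nu_i^{bos}\mu_i^{ferm})_{(0)}$. Conversely,
$\mu_i^{bos}=y_i^{-1}\partial_zb^i$, $\mu_i^{ferm}=y_i^{-1}\phi^i$,
$\nu_i^{ferm}=y_i\psi_i$ and $\nu_i^{bos}=Q\nu_i^{ferm}$. This identifies
$\Gamma(T,\MSV(W))$ with $\Fock_{M\oplus0}$. The identification is independent
of the bases, preserves the degree, and turns $\alpha$ into
$\sum F^i_m\,m_i^{ferm}\ee^m$. In particular, $D_F=\alpha_{(0)}$.

\smallskip
Let $\sigma$ be the intersection of a nonempty collection of the $\sigma_j$,
and let $U$ be the intersection of the corresponding $U_j$. Since $\sigma$ meets
each cone of $\Sigma$ in a face, the projection
$\Fock^\Sigma_{M\oplus K^\dual}\to\Fock_{M\oplus\sigma}$ is a homomorphism of
vertex algebras. The operators $D_F$ and $D_g$ descend to
$\Fock_{M\oplus\sigma}$, where $D_g$ retains one term for each generator of
$\sigma$. Restriction to $T$ gives an inclusion
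$\cA(U)\subset\Fock_{M\oplus0}\subset\Fock_{M\oplus\sigma}$.

\begin{lemma}\label{toric}
Grade $\Fock_{M\oplus\sigma}$ by $q=\deg\cdot\,n$. Its $D_g$-cohomology is
$\cA(U)$ for $q=0$ and is zero for $q>0$.
\end{lemma}

\begin{proof}
Choose the basis $\nu_i$ so that it contains the generators of $\sigma$. Then
$\pi^{-1}U$ is a product of copies of $\CC$ and $\CC^*$, and both $\cA(U)$ and
the complex $(\Fock_{M\oplus\sigma},D_g)$ are tensor products of five factors.
For a factor $\CC^*$ the differential is zero and there is nothing to prove. By
the K\"unneth formula it remains to treat
$\Fock_{\ZZ\mu\oplus\ZZ_{\geq0}\nu}$ with the differential $\eta_{(0)}$, where
$\eta=\nu^{ferm}\ee^{\nu}$.

\smallskip
The vector $\xi=\mu^{ferm}\ee^{-\nu}$ of $\Fock_{\ZZ\mu\oplus\ZZ\nu}$ satisfies
$\eta(z)\xi(w)\sim(z-w)^{-1}$. Hence the constant term of $\xi(w)$, which
lowers $q$ by one, has anticommutator $1$ with $\eta_{(0)}$. This proves the
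vanishing for $q>0$.

\smallskip
The part with $q=0$ is $\CC[y^{\pm1}]\otimes S$, where $S$ is the polynomial
factor of \eqref{free}. We must show that the kernel $Z$ of $\eta_{(0)}$ on it
is $\CC[y]\otimes S$. The operator product of $\eta$ with $b=\ee^\mu$ is
regular. So is the one with $\psi=\ee^{-\mu}\nu^{ferm}$, because the zero of
$\nu^{ferm}(z)\nu^{ferm}(w)$ cancels the simple pole of
$\ee^\nu(z)\ee^{-\mu}(w)$. Next, $(Q\eta)(z)=\partial_z\ee^\nu(z)$ has no
residue, so $Q$ anticommutes with $\eta_{(0)}$. By \eqref{log}, the subalgebra
$Z$ contains $b,\psi,\phi,a$, and therefore $\CC[y]\otimes S$.

\smallskip
It follows that $Z$ is stable under multiplication by $y$ and under the partial
derivatives in the variables of $S$. If $Z$ were larger than $\CC[y]\otimes S$,
it would contain a nonzero element of $y^{-1}\CC[y^{-1}]\otimes S$, and after
differentiation a nonzero element of $y^{-1}\CC[y^{-1}]$. Multiplying by a
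power of $y$ and subtracting a polynomial, we would get $y^{-1}\in Z$. But
$\eta_{(0)}\ee^{-\mu}=\nu^{ferm}\ee^{\nu-\mu}\neq0$.
\end{proof}

\begin{proposition}\label{chart}
We have $D^2=0$ on $\Fock_{M\oplus\sigma}$, and the inclusion
$(\cA(U),\alpha_{(0)})\to(\Fock_{M\oplus\sigma},D)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Both $D_F$ and $D_g$ square to zero, because $M$ and $N$ are isotropic. They
anticommute because $\alpha\in\cA(U)$ is killed by $D_g$. By Lemma
\ref{toric}, $D_g$ is exact on $\Fock_{M\oplus\sigma}/\cA(U)$. It raises $q$ by
one, while $D_F$ preserves $q$. If $c$ is a $D$-cocycle in this quotient, its
component with the largest $q$ is thus of the form $D_gu$, and $c-Du$ involves
only smaller values of $q$. Since $q\geq0$, repeating this step shows that $c$
is a coboundary.
\end{proof}

\section{A local normal form for the (0,2) differential}\label{local}
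Every point of $X$ has an affine neighborhood $V$, contained in some $U_j$,
with coordinates $y_1,\ldots,y_4$ such that $y_4=P$ and such that one of the
coefficients of $\theta=\sum_{i=1}^4P_i\,dy_i$ is invertible. Fix such a $V$,
and use $y_5=t$ as the last coordinate on $\pi^{-1}V$.

\begin{lemma}\label{gauge}
The sheaf of vertex algebras $\cA\vert_V$ has an automorphism $\gamma$ which
preserves the three gradings, fixes $dt$ and all functions, and takes $\theta$
to $dy_4$. In particular, $\gamma(\alpha)=d(y_4y_5)$.
\end{lemma}

\begin{proof}
For $f\in\cO(V)$ and distinct $k,l\in\{1,\ldots,4\}$, consider the even
derivation
$$
\delta=(f\phi^k\psi_l)_{(0)} .
$$
It preserves the three gradings. It raises by one the number of modes of
$\phi^k$ minus the number of modes of $\psi_k$ in a monomial of \eqref{free}.
In conformal weight $w$ this difference is at most $w+1$, because $\phi^k[0]$
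occurs at most once. So $\delta$ is locally nilpotent, and $\exp\delta$ is an
automorphism of $\cA\vert_V$.

\smallskip
The derivation $\delta$ kills all functions and all $\phi^i$ with $i\neq l$,
and $\delta\phi^l=f\phi^k$. Thus $\exp\delta$ acts on the coefficients of a
form $\sum P_i\,dy_i$ by adding $fP_l$ to $P_k$. Such operations take
$(P_1,\ldots,P_4)$ to $(0,0,0,1)$. Indeed, use the invertible entry to make
another entry equal to $1$, use that one if necessary to make the last entry
equal to $1$, and use the last entry to clear the others. Let $\gamma$ be the
corresponding product of exponentials.
\end{proof}

\begin{lemma}\label{koszul}
Let $V'\subseteq V$ be an affine open set. Setting to zero $y_4$, $y_5$ and all
variables of \eqref{free} with $i=4,5$ induces an isomorphism of vertex algebras
from the cohomology of $\cA(V')$ with respect to $(d(y_4y_5))_{(0)}$ to
$\Gamma(X\cap V',\MSV(X))$.
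\end{lemma}

\begin{proof}
The differential is the residue of $b^4(z)\phi^5(z)+b^5(z)\phi^4(z)$, namely
$$
\sum_{(i,j)=(4,5),(5,4)}\ \sum_{k\geq0}
\Big(b^i[-k]\,\frac{\partial}{\partial\psi_j[-k-1]}
-\phi^j[-k]\,\frac{\partial}{\partial a_i[-k-1]}\Big).
$$
Each of $y_4=b^4[0]$, $y_5=b^5[0]$ and the variables with index $4$ or $5$
occurs in exactly one term. So the complex is the tensor product of the
following complexes:
\begin{itemize}
\item the polynomial algebra $S'$ in the variables with $i\leq3$, with zero
differential;
\item the complex $\cO(V')\,\psi_5[-1]\to\cO(V')$ of multiplication by $y_4$,
whose cohomology is $\cO(X\cap V')$;
\item for every other term, the Koszul complex or the de Rham complex of a
polynomial ring in one variable, whose cohomology is $\CC\cdot1$.
\end{itemize}
The infinite tensor product is a union of finite ones, so the K\"unneth formula
applies. The cohomology is $\cO(X\cap V')\otimes S'$, which is \eqref{free} for
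the coordinates $y_1,y_2,y_3$ on $X\cap V'$.

\smallskip
The modes with $i\leq3$ act on it as they do in $\MSV(X)$. All modes of $b^4$
act by zero, because $b^4$ is the coboundary of $\psi_5$. Hence the Taylor
expansion that gives the field of $f\in\cO(V')$ becomes that of $f\vert_X$.
Our isomorphism thus matches the vacuum vectors and a generating set of fields,
so it is an isomorphism of vertex algebras.
\end{proof}

Let $\cH$ be the cohomology sheaf of $(\cA,\alpha_{(0)})$. Call an affine open
subset of some $U_j$ \emph{small} if, for each of its affine open subsets $V'$,
the cohomology of $\cA(V')$ maps isomorphically to $\cH(V')$ and
$H^{>0}(V',\cH)=0$.

\begin{proposition}\label{sheaf}
The sheaf $\cH$ is concentrated in degree zero, is supported on $X$, and is a
twisted chiral de Rham sheaf of $(X,E)$. Small sets cover $\PP^4$.
\end{proposition}

\begin{proof}
On an open set where $P$ is invertible, \eqref{alpha} gives
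$\alpha_{(0)}(P^{-1}\psi_5)=1$, where $\psi_5$ is conjugate to $dt$. The vacuum
is then a coboundary, so the cohomology vanishes. Near a point of $X$, Lemmas
\ref{gauge} and \ref{koszul} identify the cohomology of $\cA(V')$ with
$\Gamma(X\cap V',\MSV(X))$, placed in degree zero. This identification commutes
with restrictions, preserves conformal weight and fermion number, and sends the
class of $f\in\cO(V')$ to $f\vert_X$.

\smallskip
It remains to identify the weight zero part $\cH_0$ globally. The part of $\cA$
of weight zero and degree zero is $\Omega^*_{\PP^4}$. It consists of cocycles,
because $\alpha_{(0)}$ lowers the weight. So there is a globally defined map of
algebras $\Omega^*_{\PP^4}\to\cH_0$. Under the above identification on $V$, it
is $\gamma$ followed by the restriction of forms to $X$. Hence it is surjective,
and its kernel is the ideal $\gamma^{-1}(y_4,dy_4)=(P,\theta)$. The quotient of
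$\Omega^*_{\PP^4}$ by this ideal is $\Lambda^*E^\dual$.
\end{proof}

\section{Cohomology of the twisted chiral de Rham sheaf of the quintic}
\label{global}
The vertex algebra structure on $H^*(X,\cH)$ is given by the cup products
induced by the products $u_{(n)}v$ of $\cH$, see \cite[Proposition 3.7]{B}.

\begin{theorem}[\cite{BK}]\label{main}
There is a twisted chiral de Rham sheaf $\cH$ of $(X,E)$ such that, for any
nonzero $g_n$, the $D_{(F^\cdot),g}$-cohomology of
$\Fock^\Sigma_{M\oplus K^\dual}$ and $H^*(X,\cH)$ are isomorphic as graded
vertex algebras.
\end{theorem}

\begin{proof}
We take the sheaf $\cH$ of Proposition \ref{sheaf}. Cover $\PP^4$ by small sets
$V_1,\ldots,V_r$, with $V_s\subseteq U_{j(s)}$. Every $j$ occurs as some
$j(s)$, since the $j$-th coordinate point lies only in $U_j$. For nonempty
$I\subseteq\{1,\ldots,r\}$ let $V(I)$, $U(I)$ and $\sigma(I)$ be the
intersections over $s\in I$ of $V_s$, $U_{j(s)}$ and $\sigma_{j(s)}$. Let
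$\tau\cA\subset\cA$ be the differential vertex subalgebra spanned by the
elements of negative degree and the cocycles of degree zero.

\smallskip
Write $\check C$ for the total complex of ordered \v Cech cochains of a system
of complexes indexed by the sets $I$. For the system $\Fock_{M\oplus\sigma(I)}$
the restriction maps are the projections. They are the identity on
$\Fock_{M\oplus0}$, so they extend the restriction maps of $\cA$. Projections,
inclusions and restrictions give maps
\begin{multline*}
\Fock^\Sigma_{M\oplus K^\dual}
\xrightarrow{\ 1\ }\check C\big(\Fock_{M\oplus\sigma(I)}\big)
\xleftarrow{\ 2\ }\check C\big(\cA(U(I))\big)\\
\xrightarrow{\ 3\ }\check C\big(\cA(V(I))\big)
\xleftarrow{\ 4\ }\check C\big(\tau\cA(V(I))\big)
\xrightarrow{\ 5\ }\check C\big(\cH(V(I))\big)
\end{multline*}
which commute with the differentials. Map 1 is injective, so $D^2=0$ on its
source. The last complex computes $H^*(X,\cH)$, because the $V_s$ are small.

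\smallskip
We claim that all five maps are quasi-isomorphisms. The \v Cech degree is
bounded, so it suffices to check this for either one of the two differentials.
Maps 2, 4 and 5 are quasi-isomorphisms for each $I$, by Propositions \ref{chart}
and \ref{sheaf}. For maps 1 and 3 we use the \v Cech differential. The part of
$\check C(\Fock_{M\oplus\sigma(I)})$ with a given $n\in K^\dual$ is the cochain
complex of the nonempty simplex $\{s:n\in\sigma_{j(s)}\}$ with coefficients in
$\Fock_{M\oplus\{n\}}$, which settles map 1. Map 3 is a refinement map between
two affine covers. Both covers compute the sheaf cohomology of $\cA$, since
$\pi$ is affine and $\MSV(W)$ has no higher cohomology on affine open sets.

\smallskip
Finally, each complex $\check C$ carries cup products. For a $k$-cochain $u$
with values of parity $|u|$ and an $l$-cochain $v$, they are
$$
(u_{(n)}v)_{s_0\ldots s_{k+l}}
=(-1)^{l|u|}\,(u_{s_0\ldots s_k})_{(n)}\,v_{s_k\ldots s_{k+l}} .
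$$
The total differential, which on $k$-cochains is the \v Cech differential plus
$(-1)^k$ times the internal one, is an odd derivation of these products. All
five maps come from homomorphisms of vertex algebras, so they preserve the
products and the vacuum. The resulting isomorphism is therefore one of vertex
algebras, and it takes degree $k$ to $H^k(X,\cH)$.
\end{proof}

\section{Concluding comments}\label{last}
The automorphisms of Lemma \ref{gauge} need not agree on overlaps, which is how
$\cH$ can differ from $\MSV(X)$. We never have to compare them, since $\cH$ is
defined globally from the start.

\smallskip
Section \ref{local} uses only that the base is smooth of dimension at least
two, so that there are elementary matrices. It therefore applies to any line
bundle over such a base and any one-form of degree one for which $dP$ and
$\theta$ do not vanish along $X$. This is the setting of
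\cite[Theorem 4.1]{BK}.

\end{document}
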